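\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{One Reduction Shows That\\ Bayesian Decision Making in Groups Is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\k{a}z\l{}a, Jadbabaie, Mossel and Rahimian proved that a Bayesian agent on a network faces an NP-hard problem after two rounds of observation. This holds whether her neighbors announce binary guesses or full beliefs, and even if her posterior is promised to be exponentially concentrated on one of two states. We prove both theorems with a single elementary reduction from exact cover. The main observation is that two agents who start from opposite signals, look at the same evidence, and both keep their votes thereby disclose an exact count of that evidence. The proof needs no PCP machinery, tail bounds or amplification, and all agents draw their signals from one fixed distribution.

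\medskip
\noindent\emph{Key words:} observational learning, Bayesian decision theory, computational complexity, exact cover.
\end{abstract}

\section{Introduction}

A member of a committee usually hears her colleagues' conclusions without seeing their evidence. If those colleagues consulted overlapping sources, then weighing their opinions correctly means working out which configurations of evidence could have produced them.

The theory of such exchanges begins with the agreement results of \citet{Aumann} and \citet{GP} for two agents. \citet{GK} placed the agents on a network, where they repeatedly act and watch their neighbors. \citet{HJMR21} showed that the inference required in this network model is NP-hard, both when actions are binary and when they are posterior beliefs. They used a different reduction for each case, and the one for binary actions rests on a deep inapproximability theorem. We show that one short argument covers both cases.

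\subsection{Our contributions}

We prove Theorems 1 and 2 of \citet{HJMR21}, including the gap $\exp(-\Omega(n))$ for a network of $n$ agents. The only outside result used is the NP-completeness of a regular version of exact cover. The two models share the same network, the same signal distribution, and the same explicit formula for the posterior. Two choices make this possible.

First, we represent each element of the covering problem by \emph{two} agents, who have opposite private signals and observe the same neighbors. If neither changes her vote, then one vote bounds the number of positive signals among those neighbors from below, and the other bounds it from above. The bounds coincide, so the two votes convey the same equation that a revealed belief would.

Second, we do not cancel the private signals of these agents. Their combined weight is just the bias needed to put the YES and NO cases on opposite sides of one half. As a result the construction has no agent with an especially strong or an uninformative signal, and the i.i.d.\ versions of both theorems come at no extra cost.

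Section~\ref{sec:model} describes the model. Section~\ref{sec:hard} states the theorems and outlines the argument. Appendix~\ref{app} contains the complete proof.

\subsection{Related work}

The closest work is the revealed belief reduction of \citet[Appendix B]{HJMR21}, which is itself short and which ours modifies. From it we take the starting problem, the two layers of subset and element agents, and the auxiliary agent who keeps the observed history possible when there is no cover. We also use, as they do, the fact that the unknown number of covers drops out of the estimate. Their auxiliary agent has a signal of double strength, and the reduction relies on beliefs being reported exactly. For binary actions they start instead from the hardness of distinguishing graphs with a vertex cover on $85\%$ of the vertices from graphs that need $99.9\%$, a consequence of the two-to-two theorem \citep{KMS}. A Chernoff bound and one very strong signal complete that proof. Further agents are then added to each reduction to make the signals i.i.d.

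\citet{HJMR19} give another proof of NP-hardness for binary actions, as the base case of a PSPACE-hardness theorem for later times. It starts from 3-SAT and avoids PCPs. It assembles threshold, counting, variable and clause gadgets, compensates for the signals of the helper agents inside them, and then amplifies the result. Signal probabilities may be exponentially small, unless a further modification is applied. The idea of obtaining an exact count from two opposite threshold tests comes from their counting gadget. In our version the tester's own signal sets the threshold, so each test is a single ordinary agent and nothing has to be compensated. We do not reprove their PSPACE result.

Other hardness results concern different problems. These include inference in general Bayesian networks \citep{Cooper,DL}, choosing the best order for sequential learners \citep{UWG}, and interpreting a signal generated by an arbitrary circuit \citep{Liu}. In our setting the agents' responses cannot be programmed freely, since each must itself be a Bayesian decision.

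\section{The Bayesian Group Decision Model}\label{sec:model}

We use the model of \citet{HJMR21} with a state $\theta\in\{0,1\}$ and a uniform prior. There are $n$ agents on a directed graph. Agent $j$ observes a set $\mathcal N_j$ of agents, which includes herself. She receives a private signal $s_j\in\{0,1\}$, and the signals are independent given $\theta$. We write $\PP_\theta$ for probability conditioned on the state. The graph, the signal distributions and the rules of behavior are common knowledge.

At time $t=0,1,2,\dots$, the history $h_{j,t}$ of agent $j$ consists of $s_j$ and the actions $a_{l,t'}$ with $l\in\mathcal N_j$ and $t'<t$. She forms the posterior belief $\mu_{j,t}(\cdot)=\PP\{\theta=\cdot\mid h_{j,t}\}$ and takes the action $a_{j,t}$ that maximizes her current expected utility.

\begin{problem}[GROUP-DECISION]
Given the graph, the signal distributions, an agent $i$, a time $t$, and a history $h_{i,t}$ of positive probability, compute $a_{i,t}$.
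\end{problem}

\subsection{Binary Actions and Revealed Beliefs}

In the \emph{binary action model} an agent is rewarded for guessing $\theta$, so she announces the state she finds more likely. No ties will occur in our instances. In the \emph{revealed belief model} she is scored by quadratic loss, so she announces $\mu_{j,t}$ itself.

\subsection{Belief Ratio Notation}

We describe a belief by its ratio $\rho_{j,t}:=\mu_{j,t}(1)/\mu_{j,t}(0)$. A binary action tells whether $\rho_{j,t}>1$, and a revealed belief tells the value of $\rho_{j,t}$. All actions are determined by the signal profile $s=(s_j)_j$. Hence, if $\mathcal I$ is the set of profiles that produce the history $h_{j,t}$, then Bayes' rule reads
\begin{equation}\label{eq:bayes}
\rho_{j,t}=\frac{\sum_{s\in\mathcal I}\PP_1(s)}{\sum_{s\in\mathcal I}\PP_0(s)}.
\end{equation}
Throughout the paper, every agent has the signal distribution
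\begin{equation}\label{eq:signals}
\PP_1\{s_j=1\}=\frac{7}{10},\qquad \PP_0\{s_j=1\}=\frac1{10}.
\end{equation}
A one therefore has likelihood ratio $7$, and a zero has likelihood ratio $1/3$.

\begin{example}[The First Two Rounds]\label{ex}
At time zero, $\rho_{j,0}$ is $7$ if $s_j=1$ and $1/3$ if $s_j=0$. In both models, then, the action $a_{j,0}$ discloses $s_j$. At time one, agent $j$ knows exactly the signals of the agents in $\mathcal N_j$. If these are $u$ ones and $z$ zeros, then
\begin{equation}\label{eq:one}
\rho_{j,1}=7^u/3^z .
\end{equation}
\end{example}

\section{Hardness of Bayesian Decisions}\label{sec:hard}

The first two rounds are easy to compute by Example~\ref{ex}. The theorems of \citet{HJMR21}, which we state with an explicit constant and a fixed signal distribution, say that the next round is hard.

\begin{theorem}[Binary Action Model]\label{thm:binary}
In the binary action model, GROUP-DECISION is NP-hard at $t=2$. Moreover, on networks of $n$ agents with the i.i.d.\ signals \eqref{eq:signals}, it is NP-hard to tell whether $\mu_{i,2}(0)<e^{-n/100}$ or $\mu_{i,2}(1)<e^{-n/100}$, given that one of the two holds.
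\end{theorem}

\begin{proof}[Proof sketch]
The full proof is in Appendix~\ref{app}. Take an exact cover instance with $3k$ elements and $3k$ subsets, in which every subset has three elements and every element lies in three subsets. There is one agent for each subset, and an auxiliary agent $\kappa$. Each element has two agents, and both observe $\kappa$ and the three subsets containing that element. Agent $i$ observes all element agents. She sees each pair disagree at time zero and repeat the same votes at time one.

An agent who knows five signals votes one exactly when at least two of them are ones. Thus the element agent with signal one certifies that her four neighbors hold at least one positive signal, and her partner certifies that they hold at most one. So either $\kappa$ has signal one and all subset agents have signal zero, or $\kappa$ has signal zero and the positive signals mark an exact cover.

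If there is no cover, agent $i$ knows the whole profile. It has about two zeros for every one, which points to $\theta=0$ because $7<3^2$. If there is a cover, its profile in state one is exponentially more likely than any consistent profile in state zero, because $7^4>3^7$. Agent $i$ then concludes that $\theta=1$.
\end{proof}

\begin{remark}
For these signals the exponent is optimal up to a constant factor. Every profile has likelihood ratio between $3^{-n}$ and $7^n$, so by \eqref{eq:bayes} the same is true of every belief ratio.
\end{remark}

\begin{theorem}[Revealed Belief Model]\label{thm:belief}
In the revealed belief model, GROUP-DECISION is NP-hard at $t=2$. Moreover, on networks of $n$ agents with the i.i.d.\ signals \eqref{eq:signals}, it is NP-hard to tell whether $\mu_{i,2}(0)<e^{-n/100}$ or $\mu_{i,2}(1)<e^{-n/100}$, given that one of the two holds.
\end{theorem}

\begin{proof}[Proof sketch]
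Use the same network. An element agent's belief discloses the number of positive signals among her four neighbors, and we let it disclose the number one. Agent $i$ is left with the same possible profiles as before, and hence with the same posterior. Appendix~\ref{app} treats the two models together.
\end{proof}

We close the section with three comments on the construction in Appendix~\ref{app}.

\subsection{Directed Links}

Both theorems also hold on undirected networks. Make every link bidirectional, and again let the history be the one generated by the reference profile $s^\circ$. The neighborhood of $i$ is unchanged. Each element agent now also sees the signal $s_i=1$, so the function $f$ in the proof of Fact~\ref{fact} becomes $7f$. That proof uses only that $f$ is strictly increasing and that $f(1)<1<f(2)$. Since $7f(1)=49/81$ and $7f(2)=343/27$, the fact still holds, and so does the formula for the posterior.

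\subsection{Later Times}

In the directed network, $\kappa$ and the subset agents never change their actions. The element agents therefore learn nothing after time one, and agent $i$ learns nothing after time two. So both theorems hold at every fixed time $t\ge2$.

\subsection{Worst-Case and Average-Case Reductions}

As in the earlier proofs, the hard history is exponentially unlikely, since it fixes the signals of all element agents. The reduction says nothing about typical signal profiles.

\section{Conclusions, Open Problems, and Future Directions}

A pair of disagreeing voters can convey the same linear equation as one revealed belief. This lets a single exact cover reduction, with identically distributed signals, prove both hardness theorems. We have not treated the noisy-action variant that \citet{HJMR21} also consider. Nor does our argument address their question of whether Bayesian decisions remain hard when the signals are drawn at random, which seems to require a different way of hiding the witness.

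\appendix

\section{Proof of Theorems \ref{thm:binary} and \ref{thm:belief} (EXACT-COVER Reduction)}\label{app}

\begin{problem}[RXC3]
The input is a set of $3k$ elements and a collection of $3k$ of its subsets. Each subset has exactly three elements, and each element lies in exactly three subsets. Decide whether there is an \emph{exact cover}, that is, a subcollection containing each element exactly once. Such a subcollection necessarily has $k$ members.
\end{problem}

\begin{theorem}[{\citealp[Appendix A]{Gonzalez}}]
RXC3 is NP-complete.
\end{theorem}

Taking six disjoint copies of an instance does not change the answer, so we may assume $k\ge6$. We build a network of $n=9k+2$ agents, all with the signal distribution \eqref{eq:signals}. Apart from themselves, the agents observe the following.
\begin{itemize}
\item An auxiliary agent $\kappa$, and one agent $\tau$ for each subset $\tau$, observe nobody.
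\item For each element $\eps$, two agents $\eps^0$ and $\eps^1$ observe $\kappa$ and the three subsets $\tau\ni\eps$.
\item Agent $i$ observes all the agents $\eps^0$ and $\eps^1$.
\end{itemize}
In the \emph{reference profile} $s^\circ$, the agents $i$, $\kappa$ and all $\eps^1$ have signal one, and everyone else has signal zero. Let $h$ be the history of agent $i$ at time two when the signals are $s^\circ$. This history has positive probability. It involves only actions at times zero and one, so Example~\ref{ex} computes it in polynomial time. The network and $h$ form our instance of GROUP-DECISION, in either model.

\begin{fact}\label{fact}
In either model, a profile $s$ produces the history $h$ if and only if $s_i=1$ and, for every element $\eps$,
\[
s_{\eps^0}=0,\qquad s_{\eps^1}=1,\qquad c_\eps:=s_\kappa+\sum_{\tau\ni\eps}s_\tau=1 .
\]
\end{fact}

\begin{proof}
By Example~\ref{ex}, the profile $s$ matches $h$ in the private signal of $i$ and in the time-zero actions exactly when $s_i=1$ and $s_{\eps^b}=b$ for all $\eps$ and $b\in\{0,1\}$. Assume this. These signals also determine the time-one action of $i$, so it remains to match the time-one actions of the element agents.

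Agent $\eps^b$ knows five signals, of which $c_\eps+b$ are ones. By \eqref{eq:one}, her belief ratio is $f(c_\eps+b)$, where $f(u):=7^u/3^{5-u}$. The function $f$ is strictly increasing, and
\[
f(1)=\frac7{81}<1<\frac{49}{27}=f(2).
\]
Under $s^\circ$ we have $c_\eps=1$, so the ratios of $\eps^0$ and $\eps^1$ are $f(1)$ and $f(2)$. With revealed beliefs, $s$ reproduces these reports exactly when $c_\eps=1$. With binary actions, $h$ records that $\eps^0$ votes zero and $\eps^1$ votes one. The first happens exactly when $c_\eps\le1$, and the second exactly when $c_\eps\ge1$.
\end{proof}

Fact~\ref{fact} lets us list the profiles that produce $h$.
\begin{itemize}
\item If $s_\kappa=1$, then every $s_\tau$ is zero, so $s=s^\circ$. This profile has $3k+2$ ones and $6k$ zeros.
\item If $s_\kappa=0$, the equations $c_\eps=1$ say that $\{\tau:s_\tau=1\}$ is an exact cover. Each exact cover gives one profile. It has $4k+1$ ones (agent $i$, the $3k$ agents $\eps^1$, and $k$ subsets) and $5k+1$ zeros.
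\end{itemize}
A profile with $u$ ones and $z$ zeros has probability $7^u3^z/10^n$ in state one and $9^z/10^n$ in state zero. If $K$ is the number of exact covers, then \eqref{eq:bayes} gives, in both models,
\begin{equation}\label{eq:main}
\rho_{i,2}=\frac{7^{3k+2}\,3^{6k}+K\cdot7^{4k+1}\,3^{5k+1}}{9^{6k}+K\cdot 9^{5k+1}} .
\end{equation}

\subsection{Bayesian Posterior in the NO Case}

Here $K=0$. Using $\ln 49<3.9$, $\ln(9/7)>1/4$ and $k\ge6$, we get
\[
\mu_{i,2}(1)<\rho_{i,2}=49\left(\frac79\right)^{3k}<e^{3.9-0.75k}\le e^{-(9k+2)/100}=e^{-n/100}.
\]

\subsection{Bayesian Posterior in the YES Case}

Here $K\ge1$. Since $5k+1\le6k$, the denominator of \eqref{eq:main} is at most $2K\cdot9^{6k}$. Keeping only the second term of the numerator, and using $7^4/3^7=2401/2187>e^{0.09}$, we get
\[
\rho_{i,2}>\frac{K\cdot7^{4k+1}\,3^{5k+1}}{2K\cdot3^{12k}}=\frac{21}{2}\left(\frac{7^4}{3^7}\right)^{k}>e^{(9k+2)/100}=e^{n/100}.
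\]
Hence $\mu_{i,2}(0)<1/\rho_{i,2}<e^{-n/100}$.

\medskip
The posterior of agent $i$ thus concentrates on state one if an exact cover exists, and on state zero otherwise. Telling these two cases apart decides RXC3, and in either model the action $a_{i,2}$ tells them apart. This proves Theorems~\ref{thm:binary} and~\ref{thm:belief}. \qed

\end{document}
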